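\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newcommand{\Ax}{\operatorname{Ax}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\case}[1]{\smallskip\noindent\underline{#1}}

\begin{document}
\title{On the Lyndon--Sch\"utzenberger equation in tree-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group acting freely and without inversions on a $\La$-tree. We solve the equation $x^py^q=z^r$ in $G$ for all $p,q,r\ge2$. If at most one of the exponents is $2$, then $x,y,z$ commute. This was previously known when all exponents are at least $4$. If two of the exponents are $2$, then there are such groups $G$ containing non-commuting solutions, and every non-commuting solution generates a copy of the one-relator group $\langle x,y,z\mid x^py^q=z^r\rangle$.

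As a consequence, we determine which of the groups $\langle x_1,\ldots,x_k\mid x_1^{p_1}\cdots x_k^{p_k}\rangle$ act freely on a $\La$-tree.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
Let $\La$ be an ordered abelian group. A \emph{$\La$-tree} is a geodesic metric space, with distances in $\La$, in which every triangle is a tripod and segments concatenate as they do in a simplicial tree; see \cite{AB,Chi}. A group is \emph{$\La$-free} if it acts freely and without inversions on a $\La$-tree, and \emph{tree-free} if it is $\La$-free for some $\La$. The $\Z$-free groups are the free groups. The tree-free groups also include the torsion-free abelian groups, almost all surface groups and all limit groups. We refer to \cite{KMS} for a survey.

Tree-free groups resemble free groups in several ways. They are torsion-free, commutation is transitive on their non-trivial elements, and two elements either commute or freely generate a free group \cite{Chi94,UZ}. So two elements satisfy the same relations as they might in a free group or an abelian group. For three elements, the basic test is the equation
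\begin{equation}\label{eq:LS}
x^py^q=z^r,\qquad p,q,r\ge2 .
\end{equation}
Lyndon and Sch\"utzenberger \cite{LS} proved that in a free group the elements of any solution commute. This does not extend to all tree-free groups. The group
$$\Ga_{p,q,r}=\langle x,y,z\mid x^py^q=z^r\rangle$$
is a non-orientable surface group when $p=q=r=2$, and Gaglione and Spellman \cite{GS} showed that this group is $\Z^2$-free.

In the other direction, Brady, Ciobanu, Martino and O Rourke \cite{BCMO} proved that the solutions of \eqref{eq:LS} in a tree-free group commute when $p,q,r\ge4$. This gave them hyperbolic one-relator groups which are not tree-free. Their theorem does not cover the triples containing a $2$ or a $3$, and to our knowledge the problem has remained open for those triples. The classical treatment of small exponents uses induction on length, which is not available in a general $\La$. In this article we settle all the remaining cases.

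\subsection{Main results}
We call $(p,q,r)$ \emph{exceptional} if at least two of its entries equal $2$.

\begin{thm}[=Theorem~\ref{thm:commute}]\label{thm:A}
Let $G$ be a tree-free group and suppose $(p,q,r)$ is not exceptional. Then the elements of any solution of \eqref{eq:LS} in $G$ commute.
\end{thm}

The assumption on the exponents is sharp, and the solutions in the exceptional cases are rigid.

\begin{thm}[=Proposition~\ref{prop:exist}, Theorems~\ref{thm:rigid3} and~\ref{thm:rigid2}]\label{thm:B}
Suppose $(p,q,r)$ is exceptional. Then $\Ga_{p,q,r}$ is $\Z^2$-free. Every homomorphism from $\Ga_{p,q,r}$ to a tree-free group is injective or has abelian image.
\end{thm}

The first assertion is a short application of a combination theorem of Bass \cite{Bass}, of the kind made by Martino and O Rourke \cite{MO}. The work is in the second assertion.

\begin{cor}[=Corollary~\ref{cor:list}]
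Suppose $p_1,\ldots,p_k\ge2$. The group $\langle x_1,\ldots,x_k\mid x_1^{p_1}\cdots x_k^{p_k}\rangle$ is tree-free if and only if $k\ge4$, or $k=3$ and $(p_1,p_2,p_3)$ is exceptional.
\end{cor}

\subsection{Discussion of proofs}
The axes of a non-commuting solution form one of two patterns, which correspond to the two spines of a pair of pants: a dumbbell or a theta graph. Two distinct axes overlap in less than the sum of the translation lengths. This estimate, which is the analogue of the theorem of Fine and Wilf \cite{FW}, is the basic tool in \cite{BCMO} as well. It bounds some of the exponents, and the difficulty is to deal with what is left.

We use two further tools. First, if a long segment has two periods, then their difference is a period of a neighboring segment. In Lemma~\ref{lem:two} we find two such differences which overlap in exactly the length needed for the Fine--Wilf estimate. This is a version for $\La$-trees of the case $r=3$ of the classical theorem for free monoids; cf.\ \cite{LS,Lot}. Second, a segment cannot meet a reversed copy of itself on the same line. When the longest of $x,y,z$ has exponent $2$, we cut it once to obtain a new equation, and the two tools then suffice. So the classical descent is replaced by a single step.

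For Theorem~\ref{thm:B}, we write $\Ga_{2,2,r}$ as an HNN extension of a free group of rank two. If $r\ge3$, we show that the stable letter is infinitely longer than the elements of the base group, and injectivity follows by passing to a quotient tree. If $r=2$, there is one more possibility, a non-terminating Euclidean algorithm. We treat it using an irrational foliation, in the spirit of \cite{MS}.

\subsection{Structure of the article}
Section~\ref{sec:prelim} sets up words and periods in a $\La$-tree. Sections~\ref{sec:db} and~\ref{sec:theta} treat the two patterns and prove Theorem~\ref{thm:A}. Section~\ref{sec:exc} proves Theorem~\ref{thm:B}. Section~\ref{sec:end} deduces the corollary.

\section{Preliminary}\label{sec:prelim}

\subsection{Free actions on $\La$-trees}
Let $G$ act freely and without inversions on a $\La$-tree $T$. After a base change we may assume that $\La$ is divisible, and the action is still free. Each $g\ne1$ has an \emph{axis} $\Ax(g)$. This is a linear subtree along which $g$ translates by $\ell(g)>0$, and
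$$d(u,gu)=\ell(g)+2d(u,\Ax(g))$$
for all $u\in T$. Non-zero powers of $g$ have the same axis. The first two items below are standard \cite{AB,Chi}, and the third is proved in \cite{Chi94,UZ}.

\begin{lem}\label{lem:basic}
Let $g,h\in G$ be non-trivial.
\begin{enumerate}
\item The following are equivalent: $g$ and $h$ commute; $\Ax(g)=\Ax(h)$; $\Ax(g)\cap\Ax(h)$ contains a segment of length $\ell(g)+\ell(h)$.
\item If $g$ commutes with $tgt^{-1}$, then $g$ commutes with $t$. In particular, $g$ is not conjugate to $g^{-1}$.
\item If $g$ and $h$ do not commute, then they freely generate a free group.
\end{enumerate}
\end{lem}

Let $\La_0$ be a convex subgroup of $\La$. Identifying points whose distance lies in $\La_0$ gives a $(\La/\La_0)$-tree $T/\La_0$ \cite[Theorem 2.4.7]{Chi}. Suppose $g\ne1$ fixes the images of $u$ and $u'$ in $T/\La_0$. Then $\ell(g)\in\La_0$, and $\Ax(g)$ contains $[u,u']$ except for end pieces whose lengths lie in $\La_0$. By Lemma~\ref{lem:basic} (1), two elements fixing a common non-degenerate segment of $T/\La_0$ commute.

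\subsection{Words}
A \emph{word} is a $G$-orbit of oriented segments $[u,v]$ of $T$. We write $|U|$ for the length of a word $U$, and $\bar U$ for the reversed word. A word of length $0$ is \emph{empty}. Since the action is free, the rule $[u,v]\cdot[v,v']=[u,v']$ makes the words into a groupoid. The word $[u,gu]$ is the \emph{word of $g$ at $u$}, and such words are called \emph{closed}. For fixed $u$ they form a group, which we identify with $G$.

We write $UV$, without a dot, only when the product is \emph{reduced}, i.e.\ $|U\cdot V|=|U|+|V|$. Equivalently, $\bar U$ and $V$ have no common non-empty prefix. For $0\le i\le j\le|U|$, we write $U[i,j]$ for the factor of $U$ between positions $i$ and $j$.

A \emph{cycle} is a non-empty closed word $P$ such that $PP$ is reduced. Thus a cycle is the word of some $g\ne1$ at a point $u\in\Ax(g)$. We write $P^\infty$ for the oriented line $\bigcup_{n\in\Z}g^n[u,gu]$, with coordinate $0$ at $u$, and we use the same notation for its factors. The cycles $P^\infty[i,i+|P|]$ are the \emph{rotations} of $P$. If $P=w^p$ for a cycle $w$, we say that $P$ is a \emph{$p$-th power with root length $|w|$}. The same then holds for $\bar P$ and for all rotations of $P$.

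\subsection{Periods}
A word $W$ has \emph{period} $\lambda>0$ if either $|W|\le\lambda$, or
$$W[0,|W|-\lambda]=W[\lambda,|W|].$$
If $|W|>\lambda$, this says that a segment representing $W$ lies on the axis of an element which translates it forward by $\lambda$. For $\lambda\le|P|$, we say $P^\infty$ has period $\lambda$ if all its factors do. Equivalently, some element of $G$ translates $P^\infty$ by $\lambda$. So a positive difference of periods of $P^\infty$ is again a period.

\begin{lem}\label{lem:per}
The following are true.
\begin{enumerate}
\item Let $I,J$ be subsegments of a segment, with periods $\lambda,\mu$. If $|I\cap J|\ge\lambda+\mu$, then $I\cup J$ has both periods. In particular, if $P^\infty$ has period $a$, and a factor of length at least $a+\lambda$ has period $\lambda$, then $P^\infty$ has period $\lambda$.
\item Suppose $P^\infty$ and $Q^\infty$ both have period $\lambda$, and share a segment of length at least $\lambda$ with the same orientation. Then they lie on the same axis.
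\item Let $U$ be non-empty. Two subsegments of a segment which read $U$ and $\bar U$ are disjoint. Hence if $P$ is a power with root length $a$, then any occurrences of $U$ and $\bar U$ in $P^\infty$ are disjoint modulo $a$, and $|U|<a/2$.
\item If $W$ has period $\lambda$, and both $U$ and $\bar U$ are factors of $W$, then $|U|<\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the two translations have the same axis by Lemma~\ref{lem:basic} (1). In (2), the two translations by $\lambda$ agree at a point, so they are equal. In (3), the element of $G$ carrying one subsegment to the other acts on it as a reflection. If the subsegments met, the center of this reflection would be a fixed point.

For (4), suppose $|U|\ge\lambda$. Then $|W|>\lambda$ by (3). Let $g$ be the translation given by the period, and let $f$ carry the occurrence of $U$ to the occurrence of $\bar U$. Then $g$ and $f^{-1}g^{-1}f$ agree at the initial point of $U$. So they are equal, contradicting Lemma~\ref{lem:basic} (2).
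\end{proof}

\begin{lem}\label{lem:two}
Let $w$ be a cycle of length $c$, and let $r\ge3$. Suppose $w^r=UV$, where $U$ has period $a\le c$ and $V$ has period $b\le c$. Then either $w^\infty$ has period $a$ and $|U|\ge c$, or $w^\infty$ has period $b$ and $|V|\ge c$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:per} (1), we can assume $|U|<c+a$ and $|V|<c+b$. Then $r=3$, and both $U$ and $V$ are longer than $c$. We can also assume that $\alpha=c-a$ and $\beta=c-b$ are positive. Write $|U|=c+s$, so that $|V|=2c-s$. Our assumptions say that
$$\beta<s<c-\alpha.$$

Let $L=w^\infty$. Then $U=L[0,c+s]$ and $V=L[s,2c]$. We translate first by $a$ inside $U$, or by $b$ inside $V$, and then by $-c$. This gives
$$L[0,s+\alpha]=L[-\alpha,s]\qquad\text{and}\qquad L[s,c+\beta]=L[s-\beta,c].$$
So $[-\alpha,s+\alpha]$ has period $\alpha$, and $[s-\beta,c+\beta]$ has period $\beta$. These segments intersect in $[s-\beta,s+\alpha]$, which has length $\alpha+\beta$. By Lemma~\ref{lem:per} (1), their union has period $\alpha$. The union has length $c+\alpha+\beta$, so $L$ has period $\alpha$. Hence $L$ has period $c-\alpha=a$.
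\end{proof}

\subsection{Two patterns of axes}
The next lemma restates the usual description of the product of two translations \cite{AB,CM}.

\begin{lem}\label{lem:pants}
Let $X,Y\in G$ be non-commuting elements with $\ell(XY)>|\ell(X)-\ell(Y)|$. Then there is a point $u$ at which the words of $X$, $Y$ and $XY$ have one of the following forms.
\begin{enumerate}
\item \emph{Dumbbell:} they are $P$, $EQ\bar E$ and $PEQ\bar E$. Here $P$, $Q$ and $PEQ\bar E$ are cycles, and $E$ may be empty.
\item \emph{Theta:} they are $A\bar B$, $B\bar C$ and $A\bar C$. All three are cycles, and $A,B,C$ are non-empty.
\end{enumerate}
\end{lem}

\begin{proof}
If the axes of $X$ and $Y$ have at most one point in common, let $E$ be the bridge from $\Ax(X)$ to $\Ax(Y)$, and let $u$ be its initial point. If they share a non-degenerate segment along which $X$ and $Y$ move in the same direction, let $u$ be an interior point of this segment and let $E$ be empty. In both cases we obtain a dumbbell.

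Suppose $X$ and $Y$ move in opposite directions along their common part. If this part contained a segment of length $\min\{\ell(X),\ell(Y)\}$, then $XY$ or its inverse would move a point by $|\ell(X)-\ell(Y)|$. This is excluded. So the common part is a shorter segment $B$, which we orient in the direction of $Y$. At its initial point, the words of $X$ and $Y$ have the form $A\bar B$ and $B\bar C$. The axes separate at both ends of $B$, so $A\bar C$ is a cycle.
\end{proof}

\section{Solutions of dumbbell type}\label{sec:db}
The goal of this section is to prove the following.

\begin{prop}\label{prop:db}
Let $P$, $Q$ and $PEQ\bar E$ be cycles which are a $p$-th, a $q$-th and an $r$-th power respectively, with $p,q,r\ge2$. Suppose $P$ does not commute with $EQ\bar E$. Then $r=2$, and $p=2$ or $q=2$.
\end{prop}

\begin{proof}
Let $a,b,c$ be the three root lengths, let $e=|E|$, and let $L=(PEQ\bar E)^\infty$. The situation is symmetric under exchanging $P$ with $Q$ and $E$ with $\bar E$.

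The line $L$ does not have period $a$. Otherwise $P$ would commute with $PEQ\bar E$ by Lemma~\ref{lem:per} (2). Similarly, $L$ does not have period $b$. By Lemma~\ref{lem:per} (1), we have $|P|<a+c$ and $|Q|<b+c$. Since $p,q\ge2$, it follows that $a,b<c$ and $|P|,|Q|<2c$.

If $e>0$, then $E$ and $\bar E$ are disjoint modulo $c$. This means that neither $|P|$ nor $|Q|$ lies in an interval $[kc-2e,kc]$ with $k\in\Z$. The same is true if $e=0$, since $|P|=c$ would give $L=P^\infty$, and likewise for $Q$. So each of $|P|$ and $|Q|$ lies in
$$(0,c-2e)\cup(c,2c-2e).$$
As $rc=|P|+|Q|+2e$, there are two cases. Either both lengths exceed $c$ and $r=3$, or exactly one does and $r=2$.

\case{Case 1: $r=3$.} We show this is impossible. If $e=0$, it contradicts Lemma~\ref{lem:two}. So assume $e>0$, and assume $a\ge b$ by symmetry. Write $|P|=c+\eta$ and $|Q|=c+\kappa$. Then
$$0<\eta<a,\qquad 0<\kappa<b,\qquad \eta+\kappa+2e=c.$$
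Reading positions modulo $c$, we find $L[0,c]=HEK\bar E$ with $|H|=\eta$ and $|K|=\kappa$, and
$$P=HEK\bar EH,\qquad Q=K\bar EHEK.$$
In $P^\infty$, the words $E$ and $\bar E$ are disjoint modulo $a$. As $\kappa<a$, this gives $\kappa+2e<a$. Thus $pa=2\eta+\kappa+2e<3a$, and $p=2$.

Let $m=e+\kappa/2$, so that $a=\eta+m$ and $c=a+m$. Write $EK\bar E=MM'$ with $|M|=|M'|=m$. Since $P=HMM'H$ is a square, we have $HM=M'H$. Hence $M'HM$ has period $m$. This word is a factor of $Q$, and its length is $a+m\ge b+m$. So $Q^\infty$ has period $m$ by Lemma~\ref{lem:per} (1).

The line $Q^\infty$ contains $EKK\bar E$. Choose coordinates in which this $E$ occupies $[0,e]$. Translating this $\bar E$ by $-2m$, we see that $[\kappa-e,\kappa]$ also reads $\bar E$. By Lemma~\ref{lem:per} (3) we have $\kappa>2e$, and so $\kappa>m$. Thus $Q$ is a factor of $L$ of length greater than $c+m$ with period $m$. It follows that $L$ has period $m$, and hence period $c-m=a$. This is a contradiction.

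\case{Case 2: $r=2$.} By symmetry, assume $|P|>c$. Reading positions modulo $c$, we find
$$P=HEQ\bar EH$$
with $H$ closed and non-empty. As $P$ is a cycle, so is $H$. The rotation $(HH)EQ\bar E$ of $P$ is a $p$-th power. Moreover, $HH$ does not commute with $EQ\bar E$, since otherwise $H$ and $P$ would commute with it. So we have a new dumbbell, with exponents $(2,q,p)$ in place of $(p,q,r)$. We have already shown that the last exponent of any such dumbbell is $2$. Thus $p=2$.
\end{proof}

\section{Solutions of theta type}\label{sec:theta}

\begin{prop}\label{prop:theta}
Let $A,B,C$ be non-empty words. Suppose $A\bar B$, $B\bar C$ and $A\bar C$ are cycles which are a $p$-th, a $q$-th and an $r$-th power respectively, with $p,q,r\ge2$. Then $(p,q,r)$ is exceptional.
\end{prop}

\begin{proof}
Let $a,b,c$ be the three root lengths. The assumptions are symmetric under permutations of $A,B,C$, so we can assume $c\ge a,b$.

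The lines $(A\bar B)^\infty$ and $(A\bar C)^\infty$ have no common period $\lambda\le|A|$. Otherwise $\bar B$ and $\bar C$ would have a common non-empty prefix by Lemma~\ref{lem:per} (2), and $B\bar C$ would not be reduced. The corresponding statement holds for the two lines containing $C$. Now $A$ has period $a$ and $\bar C$ has period $b$, so Lemma~\ref{lem:two} implies $r=2$. We suppose $p,q\ge3$ and deduce a contradiction.

Up to exchanging $A$ and $C$, we have $|A|\ge c$. Also $|A|<c+a$, by the previous paragraph and Lemma~\ref{lem:per} (1). Since $A\bar C$ is a square, we get $A=S\bar CS$, where $s=|S|<a$. From now on we write $B$ and $C$ for the words $\bar B$ and $\bar C$. Then we have cycles
$$X=SCSB\qquad\text{and}\qquad Y=\bar BC,$$
which are a $p$-th and a $q$-th power with root lengths $a$ and $b$. Only this information is used below. Up to rotation and inversion of $X$ and $Y$, it is preserved when $(S,C,B)$ is replaced by $(\bar S,\bar B,\bar C)$. So we can assume that $\gamma=|C|$ is at least $\beta=|B|$. In particular, $\gamma\ge qb/2>b$.

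\begin{claim}\label{claim:common}
The lines $X^\infty$ and $Y^\infty$ have no common period $\lambda\le\gamma$.
\end{claim}

\begin{proof}
Otherwise the two lines continue in the same way after $C$, by Lemma~\ref{lem:per} (2). So $\bar B$ is a prefix of $SB$. If $S$ is non-empty, then $BS$ is not reduced, although $X$ is a cycle. If $S$ is empty, then $B=\bar B$, contradicting Lemma~\ref{lem:per} (3).
\end{proof}

Both $\bar B$ and $C$ have period $a$. If $a\le b$, then Lemma~\ref{lem:two} applied to $Y$ shows that $Y^\infty$ has period $a$, contradicting the claim. Thus $a>b$. By the claim, $X^\infty$ does not have period $b$, and hence
\begin{equation}\label{eq:gamma}
\gamma<a+b.
\end{equation}
Let $m=s+\beta$.

\case{Case 1: $m\le a$.} Consider the rotation $(SBS)C$ of $X$. The word $SBS$ has period $m$, and $C$ has period $b$. By Lemma~\ref{lem:two}, $X^\infty$ has period $m$. In the factor $CSB$, translation by $m$ carries the end of $C$ to the end of $B$. So $B$ and $C$ have a common non-empty suffix. Then $C\bar B$ is not reduced, although $Y$ is a cycle.

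\case{Case 2: $m>a$.} Put $\sigma=a-s>0$ and $\delta=m-a>0$, so that $\beta=\sigma+\delta$. Let $L$ be the line $X^\infty$, with coordinates chosen so that $C=L[0,\gamma]$. This occurrence of $C$ is preceded by $SBS$. Translating the three pieces by multiples of $a$ gives
\begin{equation}\label{eq:pos}
B=L[-\delta,\sigma],\qquad S=L[\sigma,a]=L[\sigma-\delta,a-\delta].
\end{equation}

Since $\bar B$ and $C$ are factors of $Y$, any common factor of $B$ and $C$ is shorter than $b/2$, by Lemma~\ref{lem:per} (3). The word $L[0,\sigma]$ is such a factor. So $\sigma<b/2$, and $s>b/2$. By \eqref{eq:pos}, the prefix of $S$ of length $\min\{s,\delta\}$ is also such a factor. So $\delta<b/2$.

Comparing the lengths of $X$ and $Y$ gives
$$qb=\gamma+\beta=(p-2)a+2\sigma,\qquad \gamma=(p-2)a+\sigma-\delta.$$
If $p\ge4$, then \eqref{eq:gamma} implies $a+\sigma<b+\delta$. This leads to
$$qb<a+b+\sigma+\delta<2b+2\delta<3b,$$
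which is impossible. Thus $p=3$, and $a=qb-2\sigma>2b$.

By \eqref{eq:pos}, the segment $[\sigma-\delta,a]$ has period $\delta$. Its subsegment $[\sigma,\min\{a,\gamma\}]$ lies in $C$, and has length
$$\min\{a-\sigma,a-\delta\}>3b/2>b+\delta.$$
So $Y^\infty$ has period $\delta$, by Lemma~\ref{lem:per} (1). Finally, the word
$$D=L[\sigma-\delta,\sigma]=L[\sigma,\sigma+\delta]$$
has length $\delta$ and is a factor of both $B$ and $C$. So $D$ and $\bar D$ are both factors of $Y$. This contradicts Lemma~\ref{lem:per} (4).
\end{proof}

\begin{thm}\label{thm:commute}
Let $G$ be a tree-free group and suppose $(p,q,r)$ is not exceptional. If $x,y,z\in G$ satisfy $x^py^q=z^r$, then they commute.
\end{thm}

\begin{proof}
Suppose they do not. Let $X=x^p$, $Y=y^q$ and $Z=z^{-r}$, so that $XYZ=1$. By Lemma~\ref{lem:basic} (1), no two of $X,Y,Z$ commute. After permuting them cyclically, together with their exponents, we can assume $\ell(Z)\ge\ell(X),\ell(Y)$. Then Lemma~\ref{lem:pants} applies to $X$ and $Y$. The word of an $n$-th power at a point of its axis is the $n$-th power of a cycle. So $(p,q,r)$ is exceptional, by Proposition~\ref{prop:db} or Proposition~\ref{prop:theta}.
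\end{proof}

\section{The exceptional triples}\label{sec:exc}
After permuting and inverting generators, the group of an exceptional triple becomes $\Ga_{2,2,r}$ for some $r\ge2$. For $\epsilon=\pm1$, let
$$\Ga^\epsilon_r=\langle h,z,t\mid tht^{-1}h^\epsilon=z^r\rangle.$$
The substitution $t=x$, $h=xy$ shows that $\Ga_{2,2,r}=\Ga_r^{+}$. By the classification of surfaces, we also have $\Ga_{2,2,2}\cong\Ga_2^-$.

Let $F$ be the free group on $h$ and $z$, and put $h'=z^rh^{-\epsilon}$. Then $\Ga_r^\epsilon$ is the HNN extension of $F$ in which $tht^{-1}=h'$. Both $h$ and $h'$ are primitive in $F$. By abelianizing, we see that $h'$ is not conjugate to $h^{\pm1}$ in $F$.

\subsection{Existence of free actions}
We need the following special case of \cite[Theorem 4.9]{Bass}; see also \cite{MO}. Suppose a group acts freely and without inversions on a $\Z$-tree. Suppose $h$ and $h'$ generate maximal cyclic subgroups and have the same translation length, and that $h'$ is not conjugate to $h^{\pm1}$. Then the HNN extension conjugating $h$ to $h'$ is $\Z^2$-free.

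\begin{prop}\label{prop:exist}
The group $\Ga_r^\epsilon$ is $\Z^2$-free for all $r\ge2$ and $\epsilon=\pm1$.
\end{prop}

\begin{proof}
Take a circle with two edges, and let $z$ be the loop around it based at a vertex $v$. Write the edge path $z^r$ as $AC$, where $A$ and $C$ each have $r$ edges. Add a new edge $B$ from $v$ to the endpoint of $A$. The fundamental group of the resulting graph is free on $z$ and $h$, where $h^\epsilon=BC$. Then $h'=A\bar B$. Both loops are cyclically reduced of length $r+1$. So Bass's theorem applies to the action of $F$ on the universal cover.
\end{proof}

\subsection{A criterion for injectivity}
We return to the setting of Section~\ref{sec:prelim}.

\begin{lem}\label{lem:far}
Let $u\in T$, and let $\La_0\le\La$ be convex. Let $F\le G$ be a free subgroup with $d(u,fu)\in\La_0$ for all $f\in F$. Let $h,h'\in F$ be primitive elements such that $h'$ is not conjugate to $h^{\pm1}$ in $F$. Suppose $t\in G$ satisfies $tht^{-1}=h'$ and $d(u,tu)\notin\La_0$. Then $\langle F,t\rangle$ is the corresponding HNN extension of $F$, and $\ell(t)\notin\La_0$.
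\end{lem}

\begin{proof}
Let $v$ be the image of $u$ in $T/\La_0$. It is fixed by $F$. The segments $I^+=[v,tv]$ and $I^-=[v,t^{-1}v]$ are non-degenerate, and they are fixed pointwise by $h'$ and $h$ respectively. Recall that elements fixing a common non-degenerate segment of $T/\La_0$ commute. So for $f\in F$ we have the following.
\begin{itemize}
\item The segments $I^-$ and $fI^+$ meet only in $v$.
\item The segments $I^-$ and $fI^-$ meet only in $v$, unless $f\in\langle h\rangle$.
\item The segments $I^+$ and $fI^+$ meet only in $v$, unless $f\in\langle h'\rangle$.
\end{itemize}

Let $g=f_0t^{\epsilon_1}f_1\cdots t^{\epsilon_n}f_n$ be reduced in the sense of Britton's lemma, with $n\ge1$. It determines a path from $v$ to $gv$ made of $n$ translates of $I^\pm$. By the three statements above, this path does not backtrack. Thus $gv\ne v$, and $g\ne1$. Taking $g=t^2$, we also see that $\ell(t)=d(u,t^2u)-d(u,tu)$ does not lie in $\La_0$.
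\end{proof}

Now fix a homomorphism $\phi:\Ga_r^\epsilon\to G$ with non-abelian image, and denote elements and their images by the same letters. If $h$ and $h'$ commuted, then the image would be abelian by Lemma~\ref{lem:basic}. So they do not commute, and $\phi$ is injective on $F$ by Lemma~\ref{lem:basic} (3).

We apply Lemma~\ref{lem:pants} to $X=h'$ and $Y=h^\epsilon$, whose product is $z^r$. In the theta case, we put $P=A\bar B$ and $Q=B\bar C$, and we let $E$ be empty. In both cases, write $E=[u,u']$. Then $P$ is the word of $h'$ at $u$, and $Q$ is the word of $h^\epsilon$ at $u'$. Let
$$k=|P|=|Q|,\qquad c=\ell(z),\qquad e=|E|.$$

\begin{lem}\label{lem:alt}
One of the following holds.
\begin{enumerate}
\item The map $\phi$ is injective, and $\ell(t)>n\,\ell(z)$ for all $n\in\Z$.
\item After multiplying $t$ on the left by a power of $h'$, we have $tu'\in[u,h'u]$. The word $Q^\epsilon$ is then the rotation of $P$ starting at $tu'$.
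\end{enumerate}
\end{lem}

\begin{proof}
Let $\La_0$ be the convex subgroup generated by $k$. We have $rc\le2k+2e$, and $e<c/2$ by Lemma~\ref{lem:per} (3). So $c$ and $e$ lie in $\La_0$, and $d(u,fu)\in\La_0$ for all $f\in F$. If $d(u,tu)\notin\La_0$, then (1) holds by Lemma~\ref{lem:far}. Otherwise $tu'$ is a point of $\Ax(h')$ whose distance from $u$ is at most an integer multiple of $k$, and (2) holds.
\end{proof}

\subsection{The case $r\ge3$}

\begin{thm}\label{thm:rigid3}
Suppose $r\ge3$, and let $\phi:\Ga_{2,2,r}\to G$ have non-abelian image. Then $\phi$ is injective, and $\ell(x)>n\,\ell(z)$ for all $n\in\Z$.
\end{thm}

\begin{proof}
We take $\epsilon=1$ and $t=x$. By Lemma~\ref{lem:alt}, it suffices to show that $Q$ is not a rotation of $P$. Suppose that it is.

\case{Case 1: the theta pattern.} Both $B$ and $\bar B$ occur in $P^\infty$, and they are disjoint modulo $k$. So $P$ has a rotation $BU\bar BV$ with $U$ and $V$ non-empty, such that
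$$A=VBU\qquad\text{and}\qquad\bar C=U\bar BV.$$
Then $(VV)B(UU)\bar B$ is a rotation of $A\bar C$, so it is an $r$-th power. In particular, $U$ and $V$ are cycles. As $B$ is non-empty, $VV$ and $B(UU)\bar B$ have different axes, so they do not commute. This contradicts Proposition~\ref{prop:db}.

\case{Case 2: the dumbbell pattern.} Write $P=UV$ and $Q=VU$. The cycle
$$W=(VEV)(U\bar EU)$$
is a rotation of $PEQ\bar E$, so it is an $r$-th power with root length $c$. The words $\xi=VE$ and $\zeta=\bar EU$ are closed, and $W=\xi^2\cdot\zeta^2$. Conjugation by $U$ takes $P$ to $\xi\cdot\zeta$, and takes $EQ\bar E$ to $\zeta^{-1}\cdot\xi\cdot\zeta^2$. Hence $\xi$ and $\zeta$ do not commute, and neither of them commutes with $W$.

Since $W$ begins with $\xi$ and ends with $\zeta$, it follows that $L=W^\infty$ has neither period $|\xi|$ nor period $|\zeta|$. On the other hand, $VEV$ has period $|\xi|$, and $U\bar EU$ has period $|\zeta|$. By Lemma~\ref{lem:two}, one of these two numbers exceeds $c$. By symmetry, we assume $\delta=|\xi|-c>0$.

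By Lemma~\ref{lem:per} (1) we have $|V|<c$, and so $\delta<e$. Now
$$V=L[0,|V|]=L[\delta,\delta+|V|]\qquad\text{and}\qquad E=L[|V|,c+\delta].$$
Thus $R=L[0,|V|+\delta]$ has period $\delta$, and it contains the prefix of $E$ of length $\delta$. Since $\bar E$ is disjoint from $E$ modulo $c$, it occurs inside $[\delta,|V|]$. So $R$ contains the reverse of this prefix as well. This contradicts Lemma~\ref{lem:per} (4).
\end{proof}

\subsection{The case $r=2$}

\begin{thm}\label{thm:rigid2}
Any homomorphism $\phi:\Ga_{2,2,2}\to G$ with non-abelian image is injective.
\end{thm}

\begin{proof}
We use the presentation $\Ga=\Ga^-_2$. We can assume that Lemma~\ref{lem:alt} (2) holds, since the change of $t$ made there is an automorphism of $\Ga$. We identify elements of $G$ with their words at $u$. In particular, $z$ is a cycle of length $c$.

In the dumbbell pattern we would have $P=UV$ and $Q=\bar U\bar V$, so that $z^2=(UVE)(\bar U\bar V\bar E)$. Comparing the two halves gives $U=\bar U$ and $V=\bar V$, which is impossible as $P$ is non-empty.

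So we have the theta pattern. As $|A|=|C|$ and $A\bar C=z^2$, we get $A=\bar C=z$. Thus $P=z\bar B$ and $\bar Q=\bar z\bar B$. The occurrence of $z$ at $u$ and the occurrence of $\bar z$ at $tu$ are disjoint modulo $k$. Hence $P=zU\bar zV$ with $t=zU$, and $\bar Q=\bar zVzU$. Comparing the two expressions for $\bar B$ gives an equality of reduced words
\begin{equation}\label{eq:euclid}
U\bar zV=VzU.
\end{equation}
Here $U$ and $V$ are the images of the elements $z^{-1}t$ and $zt^{-1}h'$ of $\Ga$. In terms of these elements,
$$\Ga=\langle U,V,z\mid Uz^{-1}V=VzU\rangle.$$

\case{Step 1: a Euclidean algorithm.} By Lemma~\ref{lem:per} (3), the lengths of $U$ and $V$ in \eqref{eq:euclid} differ by more than $c$. If $V$ is longer, then $V=U\bar zV'=V'zU$ for some word $V'$. So the pair $(U,V')$ again satisfies \eqref{eq:euclid}, and it gives the same presentation of $\Ga$. If $U$ is longer, we shorten $U$ in the same way.

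We obtain an infinite sequence of pairs $(U_n,V_n)$, starting with $(U_0,V_0)=(U,V)$. At each step, the smaller of the numbers $|U_n|+c$ and $|V_n|+c$ is subtracted from the larger.

Suppose that for some $n$, one of these numbers is not in the convex subgroup generated by the other. By symmetry, let $|V_n|+c$ be the larger. The elements $U_n$ and $z$ do not commute, since otherwise the image of $\phi$ would be abelian. So they generate a free group. We have $V_n(zU_n)V_n^{-1}=U_nz^{-1}$, and Lemma~\ref{lem:far} shows that $\phi$ is injective.

We can therefore assume that all the numbers $|U_n|+c$ and $|V_n|+c$ generate the same convex subgroup $\La_1$. Let $\La_2$ be its largest proper convex subgroup. Embed $\La_1/\La_2$ in $\R$, and write $\|W\|$ for the image of a length $|W|\in\La_1$. The images of $|U_n|+c$ and $|V_n|+c$ are always positive. So their ratio is irrational, and they tend to $0$. In particular, $\|z\|=0$ and $\|U\|/\|V\|$ is irrational.

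Take the points of $T$ whose distance from $u$ lies in $\La_1$, collapse distances in $\La_2$, and extend scalars to $\R$. This gives an $\R$-tree $\widehat T$ on which $\Ga$ acts. The image $o$ of $u$ is fixed by $z$. Let $N_n=U_n\bar zV_n$. Let $\theta^+$ and $\theta^-$ be the directions at $o$ pointing toward $N_0o$ and $N_0^{-1}o$.

\case{Step 2: the directions $z^j\theta^\pm$, $j\in\Z$, are pairwise distinct.} The word $N_{n+1}$ is the longer of $U_n$ and $V_n$. So each $N_n$ is both a prefix and a suffix of $N_0$, and $\|N_n\|\to0$. By \eqref{eq:euclid}, $N_n$ contains both $z$ and $\bar z$. It also has period $\lambda_n=\min\{|U_n|,|V_n|\}+c$, and $|N_n|>2\lambda_n$.

Suppose $z^j$ fixes $\theta^+$ or $\theta^-$, with $j\ne0$. Then a prefix of $N_0$ or $\bar N_0$ of positive real length lies on $\Ax(z)$. So $N_n$ has period $c$ for large $n$, contradicting Lemma~\ref{lem:per} (4).

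Suppose $z^j\theta^+=\theta^-$. Then $N_0$ and $\bar N_0$ have a common factor of positive real length, which starts in each of them at a position in $\La_2$. For large $n$, it follows that $N_n$ and $\bar N_n$ have a common factor whose length differs from $|N_n|$ by an element of $\La_2$. This length exceeds $\lambda_n$, again contradicting Lemma~\ref{lem:per} (4).

\case{Step 3: injectivity.} Take the Cayley complex of $\langle U,V,z\mid Uz^{-1}V=VzU\rangle$, and collapse each line of $z$-edges to a point. The result is a simply connected square complex $\Sigma$ with vertex set $\Ga/\langle z\rangle$. We give each square the unit Euclidean metric, with the $U$-edges horizontal and the $V$-edges vertical.

At the base vertex there are outgoing edges $U_i^+,V_i^+$ and incoming edges $U_i^-,V_i^-$, indexed by the powers $z^i$. The link consists of two lines of the form
$$\cdots,\ U_i^+,\ V_i^+,\ U_{i+1}^-,\ V_{i+1}^-,\ U_{i+2}^+,\ \cdots$$
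So $\Sigma$ is CAT$(0)$ by the link condition \cite[Chapter II.5]{BH}.

On each square, consider the linear height function which increases by $\|U\|$ along the horizontal edges and by $\|V\|$ along the vertical edges. By \eqref{eq:euclid}, these functions define an equivariant map $f:\Sigma\to\widehat T$. It sends the square based at $\gamma\in\Ga$ onto the segment $[\gamma o,\gamma N_0o]$.

At the base vertex, the directions along which the height is not constant form open arcs of length $\pi$ in the link. Each arc contains exactly one pair $U_i^\pm,V_i^\pm$, and $f$ sends it to the direction $z^i\theta^\pm$. By Step 2, distinct arcs are sent to distinct directions. By equivariance, the same holds at every vertex.

Let $\gamma\in\Ga\setminus\langle z\rangle$, and consider the geodesic in $\Sigma$ from the base vertex to $\gamma\langle z\rangle$. It is a concatenation of straight segments between vertices. Each has a non-zero integer displacement vector. As $\|U\|/\|V\|$ is irrational, the height is strictly monotone along each of them. So $f$ maps each to a non-degenerate segment of $\widehat T$. Consecutive segments meet at an angle of at least $\pi$, so their directions lie in different arcs. Hence the image of the geodesic does not backtrack, and $\gamma o\ne o$.

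Thus $\ker\phi\subset\langle z\rangle$. Since $\phi(z)$ has infinite order, $\phi$ is injective.
\end{proof}

\section{Ending remarks}\label{sec:end}
Three is the largest number of factors for which a trivial product of proper powers can force commutation in tree-free groups.

\begin{cor}\label{cor:list}
Suppose $p_1,\ldots,p_k\ge2$. The group $\langle x_1,\ldots,x_k\mid x_1^{p_1}\cdots x_k^{p_k}\rangle$ is tree-free if and only if $k\ge4$, or $k=3$ and $(p_1,p_2,p_3)$ is exceptional.
\end{cor}

\begin{proof}
If $k=1$, the group has torsion. If $k=2$, it is non-abelian with non-trivial center, so it is not tree-free by Lemma~\ref{lem:basic} (1). If $k=3$, it is non-abelian, and we apply Theorem~\ref{thm:commute} and Proposition~\ref{prop:exist}.

If $k\ge4$, the group is an amalgam of the free groups $\langle x_1,x_2\rangle$ and $\langle x_3,\ldots,x_k\rangle$ over a cyclic subgroup which is maximal abelian in both. Such an amalgam is $\Z^n$-free for some $n$ by \cite{MO}.
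\end{proof}

We also record that Proposition~\ref{prop:exist} with $\epsilon=-1$ gives, for each $r\ge2$, a $\Z^2$-free group in which a non-trivial commutator is an $r$-th power. This cannot happen in a free group. It would be interesting to know for which words $W(x,y)$, and which $r\ge2$, the equation $W(x,y)=z^r$ has non-commuting solutions in tree-free groups. Our results answer this for $W=x^py^q$.

\end{document}
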